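\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1}: \ignorespaces}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{\bf Exact asymptotics in the one-sided barrier problem\\ for a stationary Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a stationary Gaussian process stays above a fixed level up to time $T$. For a non-negative covariance $r$ which eventually decreases to zero, we prove that this probability is asymptotic to $Ke^{-\theta T}$ with $K>0$ if and only if $\int_0^\infty tr(t)\,dt<\infty$. If $r$ is integrable but its first moment diverges, we determine the leading correction. For tails $at^{-\alpha}$ with $\alpha>3/2$, and with no sign condition on $r$, we obtain the probability up to a factor $1+o(1)$. In particular, an inverse square tail produces a power of $T$ whose exponent is $-a$ times the squared derivative of $\theta$ with respect to the level. For these tails we also show that the conditioned process converges.
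\end{abstract}

\section{Introduction}

Let $X_t$, $t\in\R$, be a centred stationary Gaussian process with continuous paths and covariance $r(t)=\E[X_0X_t]$, $r(0)=1$. The one-sided barrier problem, which goes back to Rice and was studied systematically by Slepian \cite{Sle}, asks for the behaviour at large $T$ of
\begin{equation}
P_h(T)=\PP\big(X_t\ge h\ \text{for all } t\in[0,T]\big)=e^{-F_h(T)},\qquad h\in\R .
\end{equation}
For a function $f$ we write $f_j^*=\sup_{[j,j+1]}|f|$. Unless stated otherwise we assume
\begin{equation}\label{A}
\sum_{j\ge0}r_j^*<\infty,\qquad \int_\R r(t)\,dt>0 .
\end{equation}
The covariance may change sign, the paths need not be differentiable, and the spectral density may vanish outside a neighbourhood of the origin.

On the logarithmic scale the problem is well understood. Newell and Rosenblatt \cite{NR} proved exponential decay when $r(t)=O(t^{-\alpha})$, $\alpha>1$. For $r\ge0$ Slepian's inequality makes $F_h$ subadditive, so that the persistence exponent
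\begin{equation}\label{theta}
\theta(h)=\lim_{T\to\infty}F_h(T)/T
\end{equation}
exists. Dembo and Mukherjee \cite{DM} related its positivity to the integrability of $r$. Spectral conditions for exponential decay are given in \cite{FF,FFN}. Feldheim, Feldheim and Mukherjee \cite{FFM} proved existence and continuity of the exponent without a sign condition, and theirs is the general result closest to ours.

These theorems leave a factor $e^{o(T)}$ undetermined. They do not decide whether the decay is \emph{purely exponential}, by which we mean that
\begin{equation}\label{pure}
P_h(T)\sim Ke^{-\theta T}\qquad\text{for some } K>0 .
\end{equation}
Asymptotics of this precision are available when there is a transfer operator, as for the Ornstein--Uhlenbeck process and autoregressive sequences \cite{HKW}, or a Pfaffian structure, as for the hyperbolic secant covariance \cite{FTZ}. See \cite{AS,BMS} for surveys. We know of no criterion for (\ref{pure}) in terms of $r$, and of no determination of the second term of $F_h$ for a covariance with a power tail.

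Our aim is to settle these two questions. The relevant quantity is
\begin{equation}
D(T)=\int_0^\infty\min(t,T)\,r(t)\,dt .
\end{equation}
To see why, note that the barrier acts on the process only where the two touch. The contacts have a density, which turns out to be $\rho(h)=\theta'(h)$, and contacts at distant times $s,t$ interact through the pair potential $-r(t-s)$. Cutting $[-T,T]$ into two independent halves should therefore raise $F_h$ by about $\rho^2$ times
\begin{equation}\label{V}
V(T)=\int_0^T\!\!\int_0^Tr(s+t)\,ds\,dt=2D(T)-D(2T).
\end{equation}
We prove that
\begin{equation}
F_h(T)=\theta(h)T+(1+o(1))\,\rho(h)^2D(T)
\end{equation}
whenever $r$ is asymptotically monotone and $D$ is unbounded (Theorem \ref{tdiv}). If $r(t)=at^{-\alpha}$, $\alpha>3/2$, up to a remainder with a finite first moment, we prove the much sharper statement
\begin{equation}\label{main}
P_h(T)\sim K(h)\exp\big(-\theta(h)T-\rho(h)^2D(T)\big)
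\end{equation}
(Theorem \ref{tsharp}). For $r(t)=(1+t^2)^{-\alpha/2}$, for instance, (\ref{pure}) holds exactly when $\alpha>2$, while at $\alpha=2$
\begin{equation}
P_h(T)\sim K'(h)\,T^{-\theta'(h)^2}e^{-\theta(h)T},\qquad \theta'(h)>0 .
\end{equation}
Three things are not done here. We do not compute $K(h)$. For $1<\alpha\le3/2$ we obtain only the leading correction. The necessity of a finite first moment is proved only for asymptotically monotone tails.

The tools we take from the literature are Gaussian interpolation \cite{Pla,Sle}, Pr\'ekopa's theorem \cite{Pre}, and the inequalities of Brascamp and Lieb \cite{BL} and of Harg\'e \cite{Har}. We also estimate a ratio of the type $P_h(T)^2/P_h(2T)$ through the interaction between two half-lines. This device was used by L\H{o}rinczi, Minlos and Spohn \cite{LMS} to show that Nelson's massless model, whose pair potential has an inverse square tail, has no ground state in Fock space. In our setting the pair interaction is not given in advance, and the main task is to control the contacts uniformly in a discretization of time.

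The paper is organized as follows. Section 2 contains the uniform bounds on one and two contacts. In Section 3 we show that $\theta$ is differentiable and identify $\theta'$ with the contact density. Section 4 treats divergent first moments. In Section 5 we prove (\ref{main}) and the criterion for (\ref{pure}). Section 6 deals with the conditioned process.

\section{Gaussian vectors above a barrier}

\subsection{Systems and contact measures}

We work on the grid $2^{-n}\Z$, $n\ge0$, and call the intervals $I_j=[j,j+1)$ cells. Since we shall cut the process into partly independent parts, we need a class of covariances which is stable under this operation.

\begin{definition}
A {\rm $k$-system} consists of
\begin{enumerate}
\item a partition of $\R$ into at most $k$ intervals, called pieces;
\item a centred Gaussian process $Y$ on the grid whose covariance $\Sigma$ is a convex combination of kernels $r(t-s)1_{\{s\sim t\}}$, where $\sim$ is an equivalence relation whose classes are unions of pieces;
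\item a barrier $b$ on the grid, with values in $[-\infty,k]$ and equal to $-\infty$ outside a bounded set.
\end{enumerate}
\end{definition}

Thus $\Sigma_{st}$ is $r(t-s)$ times a factor in $[0,1]$. This factor depends only on the pieces containing $s$ and $t$, and equals $1$ within a piece. We restrict $Y$ to a finite set containing all points at which $b$ is finite and any other points under discussion. Constants $C,c>0$, and those implied by $O(\cdot)$, depend on $r$, on $k$ and on fixed exponents. \emph{They never depend on $n$ or otherwise on the system.}

Choose $\xi_0\in(0,1]$ such that the spectral density $\hat r$ is bounded below on $[-2\xi_0,2\xi_0]$. Fix an even Schwartz function $\phi\ge0$ with $\int\phi=1$, whose Fourier transform is non-negative and supported in $[-\xi_0,\xi_0]$. Then $\phi>0$ on $[-1,1]$. Each equivalence relation has at most $k$ classes, so the Schwarz inequality gives, for every real vector $\nu$,
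\begin{equation}\label{low}
\sum_{s,t}\Sigma_{st}\nu_s\nu_t\ \ge\ \frac1k\sum_{s,t}r(t-s)\nu_s\nu_t
\ \ge\ c\int_{-2\xi_0}^{2\xi_0}\Big|\sum_t\nu_te^{i\xi t}\Big|^2d\xi
\ \ge\ c\sum_{s,t}\phi(t-s)\nu_s\nu_t .
\end{equation}
In particular $\Sigma$ is invertible. Put $\langle f,g\rangle=f^{\mathsf T}\Sigma^{-1}g$. By duality, (\ref{low}) implies
\begin{equation}\label{cm}
\langle g,g\rangle\le C\|g\|_{L^2(\R)}^2\qquad\text{if }\hat g\text{ is supported in }[-2\xi_0,2\xi_0].
\end{equation}

Let $\Psi(b)=-\log\PP(Y\ge b)$, and let $\E_b$ denote expectation conditional on $Y\ge b$. A shift of the Gaussian density gives
\begin{equation}\label{shift}
\Psi(b+v)=\Psi(b)+\tfrac12\langle v,v\rangle-\log\E_b\,e^{-\langle v,Y\rangle}.
\end{equation}
Denote by $\mu$ and $H$ the gradient and the Hessian of this function at $v=0$, and set
\begin{equation}
N_{st}=\mu_s\mu_t-H_{st}=\frac{\partial_{b_s}\partial_{b_t}\PP(Y\ge b)}{\PP(Y\ge b)} .
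\end{equation}
Differentiating the orthant integral shows that $\mu_t\ge0$, and that $N_{st}\ge0$ for $s\ne t$. Both vanish when $b_t=-\infty$. We regard $\mu$ and $N$ as measures, the intensities of one and of two contacts. The function $\Psi$ is convex by Pr\'ekopa's theorem. Hence (\ref{shift}) yields, with inequalities in the sense of quadratic forms,
\begin{equation}\label{hess}
m:=\E_bY=\Sigma\mu,\qquad 0\le H\le\Sigma^{-1}.
\end{equation}

We use three further known facts. Plackett's identity \cite{Pla} says that the derivative of $\Psi$ with respect to the covariance of $Y_s$ and $Y_t$, $s\neq t$, is $-N_{st}$. The other two hold for any centred Gaussian vector conditioned on a convex set \cite{Har,BL}:
\begin{align}
\E_b\,G(Y-m)&\le\E\,G(Y) &&\text{for convex } G,\label{harge}\\
\var_b G(Y)&\le\E_b\big[\nabla G^{\mathsf T}\Sigma\,\nabla G\big] &&\text{for smooth } G.\label{bl}
\end{align}

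\subsection{Uniform bounds}

\begin{lemma}\label{lone}
For every cell, $\mu(I_j)\le C$ and $\E_b\max_{I_j}|Y|\le C$.
\end{lemma}

\begin{pf}
The process $Y$ can be assembled from a bounded number of independent copies of $X$, so $\E\max_{I_j}|Y|\le C_1$. By (\ref{harge}), the event $\max_{I_j}|Y-m|\le2C_1$ has conditional probability at least $1/2$. Let $v_t=(m_t-2C_1-b_t)^+$ at the points of $I_j$ where $b$ is finite, and $v_t=0$ elsewhere. Convexity gives $\sum_t\mu_tv_t\le\Psi(b+v)-\Psi(b)\le\log2$. With $a_j=\mu(I_j)$ this implies
\begin{equation}\label{mum}
\sum_{t\in I_j}\mu_tm_t^+\le C(a_j+1).
\end{equation}

Let $\ell\ge2$ be an integer, and let $M^2$ be the maximum of $\sum a_j^2$ over blocks of $\ell$ consecutive cells. Let $t_0$ be the centre of a maximizing block and put $\chi_t=(1-|t-t_0|/\ell)^+$. Since $m=\Sigma\mu$,
\[
\sum_{s,t}\Sigma_{st}\chi_s\mu_s\chi_t\mu_t
=\sum_t\chi_t^2\mu_tm_t-\frac12\sum_{s,t}\Sigma_{st}\mu_s\mu_t(\chi_s-\chi_t)^2 .
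\]
On the block $\chi\ge1/2$. By (\ref{low}) and the positivity of $\phi$ and $\mu$, the left side is at least $cM^2$. The support of $\chi$ meets at most $3\ell$ cells, so by (\ref{mum}) the first term on the right is at most $C(\sqrt\ell M+\ell)$. By the Schwarz inequality, the second is in absolute value at most
\[
CM^2\sum_{i\ge0}r_i^*\min\big(1,(i+2)/\ell\big)^2 .
\]
This series tends to zero as $\ell\to\infty$. Fixing $\ell$ large we obtain $M\le C$. Then $|m|=|\Sigma\mu|\le C$ by (\ref{A}), and the second claim follows from (\ref{harge}).
\end{pf}

For two barriers put
\begin{equation}
\|b-b'\|=\sum_j\min\Big(1,\max_{I_j}|b-b'|\Big),
\end{equation}
where points at which both equal $-\infty$ contribute zero.

\begin{lemma}\label{llip}
We have $|\Psi(b)-\Psi(b')|\le C\|b-b'\|$. For every bounded interval $W$ and $|\e|\le1$,
\begin{equation}\label{taylor}
\Psi(b+\e1_W)-\Psi(b)=\e\mu(W)+O(1+\e^2|W|).
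\end{equation}
\end{lemma}

\begin{pf}
Change the barrier one cell at a time. By Lemma \ref{lone}, a change by at most $\delta$ on one cell alters $\Psi$ by at most $C\delta$. It remains to show that erasing the barrier on a cell alters $\Psi$ by at most $C$. Start from the erased barrier. By Lemma \ref{lone} and Markov's inequality, imposing $\min(b,-C_2)$ on the cell costs at most $\log 2$ if $C_2$ is large. Raising this to $b$ is a change by at most $k+C_2$. This proves the first claim.

The function $g_W=1_W*\phi$ satisfies
\begin{equation}\label{gw}
0\le g_W\le1,\qquad\|g_W\|_{L^2}^2\le|W|,\qquad\sum_j\sup_{I_j}|g_W-1_W|\le C .
\end{equation}
By (\ref{hess}) and (\ref{cm}), $\Psi(b+\e g_W)-\Psi(b)=\e\sum_t\mu_tg_W(t)+O(\e^2|W|)$. Replacing $g_W$ by $1_W$ changes both sides by $O(1)$.
\end{pf}

\begin{lemma}\label{ltwo}
The measure $\min(1,|t-s|)^2N_{st}$ gives mass at most $C$ to every product of two cells. If $W,W'$ are bounded intervals at distance at least $1$, then
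\begin{equation}\label{rect}
N(W\times W')=\mu(W)\mu(W')+O(1+|W|+|W'|).
\end{equation}
\end{lemma}

\begin{pf}
The diagonal entries of $N$ have no sign, so we remove them with the function $\omega=1-\phi/\phi(0)$. Since $\hat\phi\ge0$, we have $\omega(0)=0$ and $c\min(1,t^2)\le\omega(t)\le1$. Thus $\omega(t-s)N_{st}\ge0$ for all $s,t$.

Let $f,g\in L^2(\R)$ be real with spectrum in $[-\xi_0,\xi_0]$. The kernel $\phi(t-s)/\phi(0)$ is an average of $\cos\xi s\cos\xi t+\sin\xi s\sin\xi t$ over $|\xi|\le\xi_0$. Therefore (\ref{hess}) and (\ref{cm}) give
\begin{equation}\label{pair}
\Big|\sum_{s,t}\omega(t-s)(N_{st}-\mu_s\mu_t)f(s)g(t)\Big|\le C\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
The choice $f=\phi(\cdot-i)$, $g=\phi(\cdot-j)$, together with Lemma \ref{lone}, proves the first claim.

Next take $f=g_W$ and $g=g_{W'}$. By the first claim and (\ref{gw}), replacing these functions by the indicators costs $O(1+|W|+|W'|)$. Replacing $\omega$ by $1$ on $W\times W'$ then costs $O(1)$.
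\end{pf}

We can now cut a system. For an interval $W$ let $b^W$ be the barrier which equals $b$ on $W$ and $-\infty$ elsewhere, and define $b^{W^c}$ likewise. Multiplying all covariances between $W$ and $W^c$ by $\lambda\in[0,1]$ gives a $(k+2)$-system, whose pair intensity we call $N^\lambda$. Plackett's identity yields
\begin{equation}\label{cut}
\Psi(b)=\Psi(b^W)+\Psi(b^{W^c})-\int_0^1\sum_{s\in W,\ t\notin W}\Sigma_{st}N^\lambda_{st}\,d\lambda .
\end{equation}
Put
\[
D^*(T)=1+\sum_{j\ge0}\min(j+1,T)\,r_j^*,
\]
which is $o(T)$. Before applying (\ref{cut}) we may erase the barrier on the two unit intervals adjacent to $W$, at cost $O(1)$. Lemma \ref{ltwo} then gives, for $|W|\ge1$,
\begin{equation}\label{crude}
\Psi(b)=\Psi(b^W)+\Psi(b^{W^c})+O\big(D^*(|W|)\big).
\end{equation}

\section{The exponent and the contact density}

Let $F^n_u(T)$ be defined like $F_u(T)$, with the constraint imposed only at the grid points of $[0,T]$. By continuity of the paths, $F_u^n(T)\to F_u(T)$ as $n\to\infty$. By Lemma \ref{llip}, $F_u^n(T)\le C(T+1)$, and replacing $[0,T]$ by another interval of length $T$ changes it by $O(1)$. Here and below, the constants are uniform for levels $u$ bounded from above.

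\begin{theorem}\label{texp}
The limit (\ref{theta}) exists and lies in $(0,\infty)$. The function $\theta$ is convex, and its derivative $\rho$ exists, is locally Lipschitz, and is strictly positive.
\end{theorem}

\begin{pf}
By (\ref{crude}), $|F^n_u(S+T)-F_u^n(S)-F_u^n(T)|\le CD^*(T)$ for $S\ge0$, $T\ge1$. Iterating, we find that all limit points of $F_u^n(S)/S$ lie within $CD^*(T)/T$ of $F_u^n(T)/T$. Hence there is a limit $\theta_n(u)$, and
\begin{equation}\label{first}
F_u^n(T)=\theta_n(u)T+O(D^*(T)).
\end{equation}
The error is uniform in $n$. It follows that $\theta_n\to\theta$ pointwise, and that (\ref{first}) also holds for $F_u$ and $\theta$.

The functions $\theta_n$ are convex. Adding (\ref{taylor}) for $\e$ and $-\e$, with $W=[0,T]$, and dividing by $T\to\infty$, we get
\[
\theta_n(u+\e)+\theta_n(u-\e)-2\theta_n(u)\le C\e^2 .
\]
Thus $\rho_n=\theta_n'$ exists. It is bounded and Lipschitz on every half-line $(-\infty,k]$, uniformly in $n$. The same holds for $\rho=\theta'$, and $\rho_n\to\rho$ by convexity.

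Now sample $X$ at $p$ points with a large spacing. By (\ref{A}) the eigenvalues of the covariance matrix lie in $[1-\eta,1+\eta]$, with $\eta$ as small as we please and independent of $p$. Comparing densities, the probability that all samples are at least $h$ is at most
\[
\Big[\Big(\frac{1+\eta}{1-\eta}\Big)^{1/2}\,\PP\big(\sqrt{1+\eta}\,X_0\ge h\big)\Big]^p .
\]
So $\theta(h)>0$. On the other hand, letting $u\to-\infty$ and then $T\to\infty$ in (\ref{first}) shows that $\theta(u)\to0$ as $u\to-\infty$. By convexity $\rho(h)>0$.
\end{pf}

\begin{lemma}\label{ldens}
Let $W$ be an interval of length $d\ge1$ inside one piece of a $k$-system, and suppose that $b$ equals a constant $u\in\R$ on $W$. Then
\[
|\mu(W)-\rho_n(u)d|\le C\sqrt{dD^*(d)} .
\]
\end{lemma}

\begin{pf}
By (\ref{crude}) and (\ref{first}), for $|\e|\le1$,
\[
\Psi(b+\e1_W)-\Psi(b)=\big(\theta_n(u+\e)-\theta_n(u)\big)d+O(D^*(d))
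=\e\rho_n(u)d+O\big(\e^2d+D^*(d)\big).
\]
Compare this with (\ref{taylor}) and take $\e=\min\big(1,\sqrt{D^*(d)/d}\,\big)$.
\end{pf}

We record two formulas for the next sections. Apply (\ref{cut}) to the process $X$ with the barrier $u$ on $[-T,-1]\cup[0,T]$, cutting in the gap. This gives, for $T\geq 1$,
\begin{equation}\label{halves}
2F_u^n(T)-F_u^n(2T)=\int_0^1\sum_{s\le-1,\ t\ge0}r(t-s)N_{st}^\lambda\,d\lambda+O(1).
\end{equation}
Since $D(T)=o(T)$, telescoping and (\ref{V}) give
\begin{equation}\label{tele}
F^n_u(T)-\theta_n(u)T=\sum_{i\ge0}\frac{2F^n_u(2^iT)-F^n_u(2^{i+1}T)}{2^{i+1}},
\qquad D(T)=\sum_{i\ge0}\frac{V(2^iT)}{2^{i+1}} .
\end{equation}

\section{The divergent case: the leading correction}

\begin{theorem}\label{tdiv}
Assume (\ref{A}) and $\int_0^\infty t|r(t)|\,dt=\infty$. Suppose that $r(t)/q(t)\to1$ as $t\to\infty$ for some monotone function $q$. Then $|D(T)|\to\infty$ and, for every $h\in\R$,
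\begin{equation}
\lim_{T\to\infty}\frac{F_h(T)-\theta(h)T}{D(T)}=\rho(h)^2>0 .
\end{equation}
In particular the decay is not purely exponential.
\end{theorem}

\begin{pf}
We may take $q$ bounded and monotone on $[0,\infty)$. It tends to zero, so it has a constant sign. Consequently $|D(T)|\to\infty$ and $\int_0^T\!\int_0^T|q(s+t)|\,ds\,dt\le C(1+|V(T)|)$.

For $v\ge0$ let
\[
\Delta_v=\{(s,t)\in[-T,-1]\times[0,T]:\ t-s\le v\}.
\]
Fix $\eta>0$. By (\ref{rect}) and Lemma \ref{ldens} there is an $\ell$, independent of $n,T,\lambda$, such that every $\ell\times\ell$ square in $[-T,-1]\times[0,T]$ has $N^\lambda$-mass within $\eta\ell^2$ of $\rho_n(h)^2\ell^2$.

Tile $\Delta_v$ by such squares. The part left over meets at most $C_\ell(1+\min(v,T))$ products of cells, and is controlled by Lemma \ref{ltwo}. The area of $\Delta_v$ is at least $c\min(v,T)^2-C$. Hence
\[
\big|N^\lambda(\Delta_v)-\rho_n(h)^2|\Delta_v|\big|\le2\eta|\Delta_v|+C_\eta ,
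\]
and the same holds with strict inequality in the definition of $\Delta_v$.

The level sets of $|q(t-s)|$ are sets of this form. Integrating over the level, we obtain
\[
\Big|\sum_{s\le-1,\,t\ge0} q(t-s)N^\lambda_{st}-\rho_n(h)^2\int_{-T}^{-1}\!\int_0^Tq(t-s)\,dt\,ds\Big|\le C\eta|V(T)|+C_\eta .
\]
Outside a bounded set we have $|r-q|\le\eta|q|$, and $N^\lambda_{st}\ge0$. So $q$ may be replaced by $r$ in this estimate. By (\ref{halves}),
\[
\big|2F_h^n(T)-F_h^n(2T)-\rho_n(h)^2V(T)\big|\le C\eta|V(T)|+C_\eta .
\]
We insert this in (\ref{tele}), use that $r$ eventually has a constant sign, and let $n\to\infty$. The result is
\[
|F_h(T)-\theta(h)T-\rho(h)^2D(T)|\le C\eta|D(T)|+C_\eta .
\]
Since $\eta$ is arbitrary, the theorem follows.
\end{pf}

\section{Exact asymptotics: $\alpha>3/2$}

In this section and the next we assume that, for some $a\in\R$ and $3/2<\alpha\le2$,
\begin{equation}\label{B}
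r(t)=at^{-\alpha}+w(t)\quad(t\ge1),\qquad\sum_{j\ge1}j\,w_j^*<\infty .
\end{equation}
The choice $a=0$ covers all covariances with $\sum jr_j^*<\infty$.

\begin{theorem}\label{tsharp}
Assume (\ref{A}) and (\ref{B}). For every $h\in\R$ there is a constant $K(h)\in(0,\infty)$ such that
\[
P_h(T)\sim K(h)\exp\big(-\theta(h)T-\rho(h)^2D(T)\big),\qquad T\to\infty .
\]
Thus $P_h(T)e^{\theta(h)T}$ is asymptotic to a positive multiple of
\[
1\quad(a=0),\qquad T^{-a\rho(h)^2}\quad(\alpha=2),\qquad
\exp\Big(-\frac{a\rho(h)^2\,T^{2-\alpha}}{(\alpha-1)(2-\alpha)}\Big)\quad(\alpha<2).
\]
\end{theorem}

The rate in Lemma \ref{ldens} does not suffice for this, and we first improve it by iteration. A \emph{profile} of a $k$-system is a function $u:\R\to[-\infty,k]$ which is constant on each piece. We set
\[
\kappa=1+\|b-u\|,\qquad\bar\rho(t)=\rho_n(u(t)),\qquad\rho_n(-\infty)=0,
\]
and consider only profiles with $\kappa<\infty$. For $0<\beta\le1$, let $(S_\beta)$ be the following statement: for every $k$ there is a $C$ such that, for all $k$-systems, profiles and bounded intervals $W$,
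\[
\Big|\mu(W)-\int_W\bar\rho\,\Big|\le C\kappa(1+|W|)^\beta .
\]
By Lemma \ref{lone}, $(S_1)$ is true.

\begin{lemma}\label{lcross}
Assume $(S_\beta)$. Let $W,W'$ be intervals at distance at least $L\ge1$, and let $|W|\le d$, where $1\le d\le\infty$. Then
\begin{align}\label{cross}
&\Big|\sum_{s\in W,\,t\in W'}r(t-s)N_{st}-\int_W\!\int_{W'}r(t-s)\bar\rho(s)\bar\rho(t)\,dt\,ds\Big|\nonumber\\
&\hspace{3cm}\le C\kappa\int_L^\infty v^{-\alpha}\min(v,d)^\beta\,dv+C\sum_{j\ge\lfloor L\rfloor}jw_j^* .
\end{align}
\end{lemma}

\begin{pf}
We may assume that the distance equals $L$. By Lemma \ref{ltwo}, the contribution of $w$ is bounded by the last sum.

Let $W_x$ and $W'_y$ be the parts of $W$ and $W'$ within distance $x$ and $y$ of their facing ends. Put
\[
E(x,y)=N(W_x\times W_y')-\int_{W_x}\bar\rho\int_{W'_y}\bar\rho,\qquad v=L+x+y .
\]
We have $1+|W_x|\le2\min(v,d)$ and $1+|W_y'|\le v$. So (\ref{rect}) and $(S_\beta)$ give
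\[
|E(x,y)|\le C\kappa\big(v^\beta\min(v,d)+v\min(v,d)^\beta\big)\le C\kappa\,v\min(v,d)^\beta .
\]
Write the power as a double integral of its second derivative. By Fubini's theorem, the contribution of $a|t-s|^{-\alpha}$ to the difference in (\ref{cross}) is
\[
a\alpha(\alpha+1)\int_0^\infty\!\!\int_0^\infty(L+x+y)^{-\alpha-2}E(x,y)\,dx\,dy .
\]
Inserting the bound on $E$ proves the lemma.
\end{pf}

\begin{lemma}\label{lboot}
$(S_\beta)$ holds for every $\beta\in(1/2,1]$.
\end{lemma}

\begin{pf}
Assume $(S_\beta)$ and let $\max(0,1+\beta-\alpha)<\gamma<1$. We show that $(S_{(1+\gamma)/2})$ holds.

For finite $d$ the right side of (\ref{cross}) is at most $C\kappa d^\gamma$. We use this in (\ref{halves}), where $\kappa=1$, and sum by means of (\ref{tele}). For $d\ge1$ we get
\begin{equation}\label{second}
F_u^n(d)=\theta_n(u)d+\rho_n(u)^2D(d)+O(d^\gamma).
\end{equation}

It suffices to estimate $\mu(W)$ for an interval $W$ of length $d\ge1$ inside one piece. Let $u_0$ be the value of the profile there. If $u_0=-\infty$, then $b$ is finite on at most $\kappa$ cells of $W$, and $\mu(W)\le C\kappa$.

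Let $u_0$ be finite and $|\e|\le1$. Erase barrier and profile on the two unit intervals adjacent to $W$, and apply (\ref{cut}) to $b+\e1_W$, with profile $u+\e1_W$. All systems which occur are $(k+4)$-systems, and $\kappa$ does not increase. The term belonging to $W$ is $F^n_{u_0+\e}(d)+O(\kappa)$ by Lemma \ref{llip}. We evaluate the interaction of $W$ with each of the other pieces by Lemma \ref{lcross}. This gives
\[
\Psi(b+\e1_W)=F^n_{u_0+\e}(d)+\Psi(b^{W^c})-\rho_n(u_0+\e)\,Q+O(\kappa d^\gamma),
\]
where $Q$ does not depend on $\e$ and $|Q|\le CD^*(d)$.

By (\ref{second}) and the Lipschitz continuity of $\rho_n$,
\[
\Psi(b+\e1_W)-\Psi(b)=\e\rho_n(u_0)d+O\big(\e^2d+|\e|D^*(d)+\kappa d^\gamma\big).
\]
Under (\ref{B}) we have $D^*(d)\le Cd^{1/2}$. Comparison with (\ref{taylor}) at $\e=d^{(\gamma-1)/2}$ gives
\[
|\mu(W)-\rho_n(u_0)d|\le C\kappa d^{(1+\gamma)/2},
\]
as claimed.

The infimum $\beta_*$ of the admissible exponents therefore satisfies $\beta_*\le\max\big(1/2,(2+\beta_*-\alpha)/2\big)$. Hence $\beta_*\le\max(1/2,2-\alpha)=1/2$.
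\end{pf}

The last lemma says that a smooth depression of the barrier is almost uncorrelated with a given observable, unless it is placed at one of a bounded number of positions. For $L\ge1$ and $p\in\Z$ put
\begin{equation}
f_p=L^2\,1_{[p,p+L]}*\phi,\qquad U_p=\frac{e^{\langle f_p,Y\rangle}}{\E_b\,e^{\langle f_p,Y\rangle}} .
\end{equation}

\begin{lemma}\label{lbes}
There is a constant $C_L$, depending only on $r$, $k$ and $L$, such that $\E_bU_p^2\le C_L$ and, for every square integrable $U$,
\[
\sum_p\langle f_0,f_p\rangle^2\le C_L,\qquad\sum_p\cov_b(U,U_p)^2\le C_L\var_bU .
\]
\end{lemma}

\begin{pf}
For a finite sum $f=\sum c_pf_p$, (\ref{cm}) and the decay of $\phi$ give $\langle f,f\rangle\le C_L\sum c_p^2$. By (\ref{shift}) and the convexity of $\Psi$,
\[
\log\E_bU_p^2=\langle f_p,f_p\rangle-\big[\Psi(b-2f_p)-2\Psi(b-f_p)+\Psi(b)\big]\le\langle f_p,f_p\rangle .
\]
Now (\ref{bl}) gives
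\[
\var_b\sum_pc_pU_p\le\E_b\Big\langle\sum_pc_pU_pf_p,\sum_pc_pU_pf_p\Big\rangle\le C_L\sum_pc_p^2 .
\]
Both series are bounded by duality.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tsharp}]
We use the process $X$ on the grid. For $S\geq 1$ let $b_{S,T}$ equal $h$ on $[-S,T]$ and $-\infty$ elsewhere. Set
\[
\Phi_{S,T}(f)=\Psi(b_{S,T}-f)-\rho_n(h)^2D(S+T).
\]
Fix $\delta>0$ and $\beta\in(1/2,\alpha-1)$. In what follows $k$ is bounded in terms of $h$, and the choices of $L,p_0,T_0$ do not depend on $n$, $S$ or $T$.

\emph{Step 1: a deep depression decouples the two sides.} For large $L$ we have $f_p\ge L^2/3$ on the gap $(p,p+L)$. By Lemma \ref{lone}, the conditional mean of $\max|X|$ over the gap is at most $CL$. By Markov's inequality, erasing a barrier which lies below $h-f_p$ on the gap therefore changes $\Psi$ by $O(1/L)$.

We consider the barriers $b_{S,T}-f$ with $f=f_0$, $f_p$ or $f_0+f_p$, and erase them on the corresponding gaps. As profile we take $b_{S,T}$, erased on the same gaps. Since $\phi$ is a Schwartz function, $\kappa\le C_\eta L^\eta$ for every $\eta>0$. Apply (\ref{cut}) with the cut inside a gap. By Lemmas \ref{lcross} and \ref{lboot}, with $d=\infty$, the interaction term equals $\iint r\bar\rho\bar\rho$ up to an error of at most
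\[
C_\eta L^{\eta+1+\beta-\alpha}+C\sum_{j\ge\lfloor L\rfloor}jw_j^* .
\]
We take $\eta<\alpha-1-\beta$ and fix $L$ so large that this error and the previous one are less than $\delta$.

Since $D''=-r$,
\[
\int_{-S}^0\int_L^Tr(t-s)\,dt\,ds=D(S+L)+D(T)-D(S+T)-D(L).
\]
Hence there are functions $A$ and $B$ such that, for $T\ge L$,
\begin{equation}\label{s1}
\Phi_{S,T}(f_0)=A(S)+B(T)+O(\delta).
\end{equation}

\emph{Step 2: a second depression screens the right end.} Let $p>L$ and $T\ge p+L$. Cut the systems belonging to $f_0+f_p$ and to $f_p$ inside the gap $(p,p+L)$. The left parts do not depend on $T$. The right parts differ by at most $C\sum_{j\ge p+L-1}\sup_{I_j}f_0$. The two integrals $\iint r\bar\rho\bar\rho$ differ by at most $CL\int_p^\infty|r|$. Thus there are $p_0$ and functions $A_p$ such that, for $p\ge p_0$ and $T\ge p+L$,
\begin{equation}\label{s2}
\Phi_{S,T}(f_0+f_p)-\Phi_{S,T}(f_p)=A_p(S)+O(\delta).
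\end{equation}

\emph{Step 3: removing the second depression.} By (\ref{shift}), with $b=b_{S,T}$,
\begin{equation}\label{s3}
\Phi_{S,T}(f_0+f_p)-\Phi_{S,T}(f_p)-\Phi_{S,T}(f_0)+\Phi_{S,T}(0)
=\langle f_0,f_p\rangle-\log\big(1+\cov_b(U_0,U_p)\big).
\end{equation}
By Lemma \ref{lbes}, the number of $p$ for which (\ref{s3}) exceeds $\delta$ in absolute value is bounded in terms of $L$ and $\delta$. So there is a $T_0$ with the following property. Given $S\ge 1$ and $T,T'\ge T_0$, some integer $p\in[p_0,T_0-L]$ makes (\ref{s3}) at most $\delta$ in absolute value for both $T$ and $T'$. Then (\ref{s2}) shows that $\Phi_{S,T}(f_0)-\Phi_{S,T}(0)$ changes by $O(\delta)$ when $T$ is replaced by $T'$. With (\ref{s1}) we arrive at
\begin{equation}\label{s4}
\Phi_{S,T'}(0)-\Phi_{S,T}(0)=B(T')-B(T)+O(\delta).
\end{equation}

\emph{Step 4: conclusion.} Take $T=T_0$ and $T'=T_0+v$. Subtract (\ref{s4}) for two values of $S$ and let $n\to\infty$. For $G=F_h-\rho(h)^2D$ this gives
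\[
|G(x+v)-G(x)-G(y+v)+G(y)|\le C\delta,\qquad x,y\ge T_0+1,\quad v>0 .
\]
Average over $y=x+jv$, $0\le j<J$, and let $J\to\infty$. Since $G(y)/y\to\theta(h)$, we obtain
\[
|G(x+v)-G(x)-\theta(h)v|\le C\delta .
\]
Thus $G(x)-\theta(h)x$ has a finite limit, which we call $-\log K(h)$. The three special forms follow by computing $D$ from (\ref{B}).
\end{pf}

We can now state the criterion for purely exponential decay. Neither (\ref{A}) nor (\ref{B}) is assumed in it.

\begin{corr}
Suppose that $r\ge0$, that $r$ is non-increasing for large $t$, and that $r(t)\to0$. Let $h\in\R$. Then $P_h(T)\sim Ke^{-\theta T}$ for some $K>0$ and $\theta\ge0$ if and only if
\[
\int_0^\infty t\,r(t)\,dt<\infty .
\]
\end{corr}

\begin{pf}
If $r$ is integrable, then (\ref{A}) holds by monotonicity. If moreover the first moment is finite, then $\sum jr_j^*<\infty$ and Theorem \ref{tsharp} applies with $a=0$. If the first moment is infinite, Theorem \ref{tdiv} applies.

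It remains to consider the case $I(T)=\int_0^Tr\to\infty$; compare \cite{DM}. Sampling at distant points shows that $P_h(T)\to0$. It is therefore enough to prove $F_h(T)=o(T)$. For $M>0$, the function $M(r*1_{[0,T]})/I(T/2)$ is at least $M$ on $[0,T]$. Its squared Cameron--Martin norm is at most $2M^2TI(T)/I(T/2)^2$, which is $o(T)$ because $I(T)\le 2I(T/2)+O(1)$. The Cameron--Martin formula and the Schwarz inequality, followed by Slepian's inequality, give
\[
F_h(T)\le2F_{h-M}(T)+o(T)\le2(T+1)F_{h-M}(1)+o(T).
\]
Finally $F_{h-M}(1)\to0$ as $M\to\infty$.
\end{pf}

\section{Convergence of the conditioned process}

\begin{theorem}
Assume (\ref{A}) and (\ref{B}). The law of $(X_t)_{t\ge0}$, conditioned on $X\ge h$ on $[0,T]$, converges weakly in $C([0,\infty))$ as $T\to\infty$. The conditional law of $X_T$ converges as well.
\end{theorem}

\begin{pf}
On the grid, the conditional mean is $m_t=\sum_sr(t-s)\mu_s$. By Lemma \ref{lone} and (\ref{A}), these functions are bounded and equicontinuous, uniformly in $n$ and $T$. By (\ref{harge}), the expected supremum and modulus of continuity of $X-m$ over the grid points of a compact interval are at most those of the unconditioned process. For fixed $T$ the conditional laws converge in total variation as $n\to\infty$. Hence the family of laws is tight.

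Fix dyadic times $t_1,\dots,t_l\ge0$ and levels $u_1,\dots,u_l\ge h$, and take $n$ so large that the $t_i$ lie on the grid. Let $b$ equal $h$ on $[0,T]$, and let $b'$ be obtained from $b$ by raising it to $u_i$ at $t_i$. By Lemma \ref{llip}, the variable
\[
U=1_{\{X\ge b'\}}\,e^{\Psi(b')-\Psi(b)}
\]
is bounded uniformly in $n$ and $T$. By (\ref{shift}),
\begin{equation}\label{last}
\Psi(b'-f_p)-\Psi(b-f_p)-\Psi(b')+\Psi(b)=-\log\big(1+\cov_b(U,U_p)\big).
\end{equation}

Given $\delta>0$, choose $L$ as in Step 1 of the preceding section, with $k$ and $\kappa$ increased by constants. For $p>\max t_i$ and $T\ge p+L$, cut $b'-f_p$ and $b-f_p$ inside the gap $(p,p+L)$. They have the same profile and the same right part. Hence $\Psi(b'-f_p)-\Psi(b-f_p)$ is independent of $T$ up to $O(\delta)$.

As in Step 3, Lemma \ref{lbes} provides, for any two sufficiently large values of $T$, a common $p$ which makes (\ref{last}) at most $\delta$ in absolute value. Letting $n\to\infty$, we conclude that
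\[
\PP\big(X_{t_1}\ge u_1,\dots,X_{t_l}\ge u_l\ \big|\ X\ge h\text{ on }[0,T]\big)
\]
converges as $T\to\infty$. These limits determine the finite dimensional distributions of every limit point, so there is only one. By time reversal, $X_T$ and $X_0$ have the same conditional law, which proves the last statement.
\end{pf}

\end{document}
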